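# Geometric rigidity for maps into spheres by one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the geometric rigidity theorem of Chen, Li and Slemrod for maps from a Riemannian manifold to the round sphere. Christoffel's formula expresses the second derivatives of the map through its strain. Testing this formula against a solution of $\operatorname{div}X=q$ gives the theorem. The proof uses neither the Friesecke–James–Müller theorem nor Korn's inequality. It needs only two bounded derivatives of the map and no boundary condition. In a supplement, the same idea gives a short proof of the Friesecke–James–Müller theorem itself.

## 1. The theorem

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $d\ge2$, with possibly empty boundary. Let $\iota:M\to\mathbb S^d\subset\mathbb R^{d+1}$ be an isometric immersion. We assume that $M$ and $\iota$ are of class $C^3$, and we orient $M$ by $\iota$.

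For $f:M\to\mathbb S^d$, let
$$e(x)=\operatorname{dist}\big(df_x,\mathrm{SO}(g,\mathrm{can})\big)$$
be the distance from $df_x$ to the set of orientation-preserving linear isometries $T_xM\to T_{f(x)}\mathbb S^d$. Maps into the sphere are differentiated as $\mathbb R^{d+1}$-valued functions. We write $|\cdot|$ for the Euclidean or Hilbert–Schmidt norm and $\|\cdot\|$ for the $L^2$ norm.

**Theorem 1.** *There is a constant $C=C(M,g)$ such that for every $f\in W^{2,\infty}(M;\mathbb S^d)$ there is $R\in \mathrm{SO}(d+1)$ with*
$$\|f-R\iota\|+\|df-R\,d\iota\|\le C\Lambda^2\|e\|,\qquad \Lambda:=1+\|df\|_{L^\infty}+\|\nabla^2f\|_{L^\infty}. \tag{1}$$

This contains the main theorem of Chen, Li and Slemrod [CLS, Theorem 3.2]. They take $s>d/2$, $\iota\in C^{s+2}$ and $f\in W_0^{s+1,\infty}$. Their conclusion is $\|df-\mathscr R\|\le C\|e\|$ for a rigid motion $\mathscr R=R\,d\iota$, where $C$ depends on $\|f\|_{W^{s+1,\infty}}$ and the geometry of $M$. Since $s>1$, that norm controls $\Lambda$.

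We impose no boundary condition, so it does not matter how the subscript $0$ is interpreted for sphere-valued maps. Compactness and connectedness are tacit in [CLS]. The argument there uses finite volume, the Poincaré inequality and global elliptic estimates, and the statement fails for two disjoint spheres rotated differently.

### Previous proofs

The argument in [CLS] uses the Riemannian Piola identity, a splitting of $f$ into solutions of two Dirichlet problems, higher-order Calderón–Zygmund estimates and Sobolev embedding.

The estimate is now known in $W^{1,p}$, $1<p<\infty$, with a constant independent of $f$:

- Kupferman and Maor [KM, Theorem 4.2] proved it for Lipschitz domains in the sphere.
- Li and Newell [LN, Theorem 2] extended it to immersed domains by patching.
- Conti, Dolzmann and Müller [CDM1] proved it for self-maps of any closed oriented manifold, using the harmonic map heat flow, linearization and Korn's inequality.

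The shortest previous route extends $f$ homogeneously to a cone and applies the Euclidean theorem of Friesecke, James and Müller [FJM]. It is described in [CDM1, §1.1], where it is credited to Alpern, Kupferman and Maor. The reduction is brief, but the difficulty stays inside the Euclidean theorem. The standard proof of that theorem combines Lipschitz truncation, the Piola identity, harmonic approximation, linearization, Korn's inequality, a Whitney covering and a weighted Poincaré inequality; see Conti's notes [C] for a recent account. The alternative derivations in [Bor] and [CDM2, §7.1] also add a nonlinear argument to a linear inequality of Korn type.

### What is new

The contribution is the proof. Korn's inequality is classically proved by writing second derivatives as derivatives of the linear strain and applying Lions' lemma [DL, Chapter III]. We observe that this argument proves the nonlinear Theorem 1 directly, with no linearization, approximation or smallness assumption. The whole theorem thus takes about as much work as Korn's inequality, which is only one ingredient of the route through [FJM].

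Sections 2 and 3 are the complete proof. Apart from calculus in Sobolev spaces, they use only the $L^2$ bound for the Newtonian potential, Rellich's theorem, the Fredholm alternative and the open mapping theorem. Section 4 is not needed for Theorem 1. It shows that the method also recovers the constant independent of $f$.

Two ingredients have precedents in this subject. The matrix field $F$ below is the gradient of the cone extension mentioned above. Christoffel's formula underlies the nonlinear Korn inequality of Ciarlet and S. Mardare [CM], which has one more derivative on each side.

## 2. Proof of Theorem 1

We need one classical linear fact, the dual form of the Lions–Nečas lemma. It is proved in Section 3. The space $H^1_0$ consists of the $H^1$ fields with zero trace, and equals $H^1$ if $\partial M=\emptyset$.

**Lemma 2.** *There is a constant $C_M$ such that every $q\in L^2(M)$ of mean zero equals $\operatorname{div}X$ for a vector field $X\in H^1_0$ with $\|X\|_{H^1}\le C_M\|q\|$.*

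In this section $C$ depends only on $d$. Indices refer to a local positive orthonormal frame $(v_1,\dots,v_d)$, and repeated indices are summed. We write $f_i=df(v_i)$ and $f_{ij}=\nabla^2f(v_i,v_j)=f_{ji}$, and likewise for $\iota$. All expressions are tensorial, so no global frame is needed. Identities involving $f_{ij}$ hold almost everywhere.

**Step 1: a matrix field.** At each point, $(\iota,\iota_1,\dots,\iota_d)$ is an orthonormal basis of $\mathbb R^{d+1}$. Let
$$F=f\,\iota^{T}+f_j\,\iota_j^{T}$$
be the matrix that sends this basis to $(f,f_1,\dots,f_d)$. For every constant matrix $R$,
$$|F-R|^2=|f-R\iota|^2+|df-R\,d\iota|^2. \tag{2}$$
So we must show that $F$ is close to a constant rotation.

Fix $x$, and let $S:T_xM\to T_{f(x)}\mathbb S^d$ be an orientation-preserving isometry nearest to $df_x$. The matrix $Q$ that sends our basis to $(f,Sv_1,\dots,Sv_d)$ is a rotation, and $|F-Q|=e$. Define
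$$\gamma_{ij}=f_i\cdot f_j-\delta_{ij}=\iota_i\cdot(F^TF-I)\iota_j,\qquad P=I-FF^T.$$
Since $Q^TQ=QQ^T=I$ and $|F|\le\Lambda$, we have
$$\operatorname{dist}(F,\mathrm{SO}(d+1))\le e,\qquad |\gamma|+|P|\le C\Lambda e. \tag{3}$$

**Step 2: its derivative.** Put $B_{ij}=f_{ij}+\delta_{ij}f$. Differentiating $|f|^2=1$ gives $f\cdot f_k=0$ and $f\cdot f_{ij}=-f_i\cdot f_j$. Hence
$$f\cdot B_{ij}=-\gamma_{ij}.$$
From $\nabla_i\gamma_{jk}=f_{ij}\cdot f_k+f_j\cdot f_{ik}$ we get Christoffel's formula
$$f_k\cdot B_{ij}=\tfrac12\big(\nabla_i\gamma_{jk}+\nabla_j\gamma_{ik}-\nabla_k\gamma_{ij}\big)=:\Gamma_{ijk}.$$
Now apply $I=FF^T+P=f_kf_k^T+ff^T+P$ to the vector $B_{ij}$:
$$B_{ij}=\Gamma_{ijk}f_k-\gamma_{ij}f+PB_{ij}.$$
For $f=\iota$ this is the familiar identity $\iota_{ij}=-\delta_{ij}\iota$. Therefore
$$\nabla_iF=f_i\iota^T+f\iota_i^T+f_{ij}\iota_j^T-f_i\iota^T=B_{ij}\,\iota_j^T,$$
and so
$$\nabla_iF=\Gamma_{ijk}\,f_k\iota_j^T+E_i,\qquad E_i:=(PB_{ij}-\gamma_{ij}f)\,\iota_j^T. \tag{4}$$
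By (3) and $|B|\le C\Lambda$, we have $|E|\le C\Lambda^2e$.

**Step 3: integration by parts.** Let $X\in H^1_0$ be a vector field. The matrix-valued tensor $T_{ijk}=X_i\,f_k\iota_j^T$ lies in $H^1_0$, and $\|\nabla T\|\le C\Lambda\|X\|_{H^1}$. By (4),
$$\begin{aligned}
\int_M F\operatorname{div}X&=-\int_M\Gamma_{ijk}T_{ijk}-\int_M X_iE_i\\
&=\frac12\int_M\big(\gamma_{jk}\nabla_iT_{ijk}+\gamma_{ik}\nabla_jT_{ijk}-\gamma_{ij}\nabla_kT_{ijk}\big)-\int_M X_iE_i .
\end{aligned}$$
The Cauchy–Schwarz inequality and (3) give
$$\Big|\int_M F\operatorname{div}X\Big|\le C\Lambda^2\|e\|\,\|X\|_{H^1}. \tag{5}$$

Let $\bar F$ be the mean of $F$, let $q$ be an entry of $F-\bar F$, and take $X$ from Lemma 2. The corresponding entry of $\int_M F\operatorname{div}X$ is $\|q\|^2$. Applying (5) for each entry, we obtain
$$\|F-\bar F\|\le C\,C_M\Lambda^2\|e\|.$$

Finally, let $R$ be a rotation nearest to $\bar F$. By (3), $|\bar F-R|\le|\bar F-F(x)|+e(x)$ for every $x$. Hence
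$$\|F-R\|\le 2\|F-\bar F\|+\|e\|\le(1+C\,C_M\Lambda^2)\,\|e\|.$$
Together with (2), this proves Theorem 1. ∎

## 3. Proof of Lemma 2

We solve the equation in charts, using a reflection of Lichtenstein–Hestenes type at the boundary, and then glue.

**Local solutions.** Cover $M$ by finitely many coordinate patches $U_\alpha$ whose charts extend to a neighbourhood of their closures. In coordinates $y=(y',t)$, each patch is either the unit ball or the half of it where $t\ge0$. In the second case $\partial M$ corresponds to $t=0$. Write the volume element as $m\,dy$, so that $\operatorname{div}(Y/m)=m^{-1}\partial_aY^a$.

Let $q\in L^2(M)$, with any mean. Extend $mq$ by zero from the patch to $\mathbb R^d$, and let $Y=(Y',Y^d)$ be the gradient of its Newtonian potential. Then $\partial_aY^a$ equals this extension. Moreover $\|Y\|_{H^1(\{|y|<2\})}\le C\|q\|$, by Young's inequality for $Y$ and Plancherel's theorem for $DY$.

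In a boundary patch, replace $Y$ by $Y-3Y_{(1)}+2Y_{(2)}$, where
$$Y_{(\lambda)}(y',t)=\big(-\lambda Y'(y',-\lambda t),\;Y^d(y',-\lambda t)\big).$$
The Euclidean divergence of $Y_{(\lambda)}$ is $-\lambda(\partial_aY^a)(y',-\lambda t)$, which vanishes for $t>0$. So the divergence in the patch is unchanged. The new field has zero trace on $t=0$, since the tangential trace is multiplied by $1+3-4=0$ and the normal trace by $1-3+2=0$.

Thus $X_\alpha=Y/m$ solves $\operatorname{div}X_\alpha=q$ on $U_\alpha$ and vanishes on $\partial M\cap U_\alpha$. The map $q\mapsto X_\alpha$ is linear and bounded from $L^2(M)$ to $H^1(U_\alpha)$.

**Gluing.** Let $(\chi_\alpha)$ be a partition of unity subordinate to the cover. Then $\sum_\alpha\chi_\alpha X_\alpha\in H^1_0$, and
$$\operatorname{div}\sum_\alpha\chi_\alpha X_\alpha=q+Kq,\qquad Kq:=\sum_\alpha d\chi_\alpha(X_\alpha).$$
The operator $K$ is bounded from $L^2$ to $H^1$, so it is compact on $L^2$ by Rellich's theorem. By the Fredholm alternative, the range of $I+K$ is closed and has finite codimension. The subspace $\operatorname{div}(H^1_0)$ contains this range, so it is also closed.

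A function is orthogonal to $\operatorname{div}(H^1_0)$ exactly when its weak gradient vanishes, that is, when it is constant. Hence $\operatorname{div}$ maps $H^1_0$ onto the functions of mean zero. The open mapping theorem gives the bound. ∎

**Dependence on the geometry.** The geometry enters Theorem 1 only through $C_M$. If $g'$ is another metric and $dV_{g'}=\mu\,dV_g$, then $\operatorname{div}_{g'}(X/\mu)=\mu^{-1}\operatorname{div}_gX$. So $C_M$ can be chosen uniformly over any family of metrics on $M$ that is uniformly positive definite and bounded in $C^1$.

## 4. Supplement: a constant independent of the map

The bound on $\nabla^2f$ was used only for terms of the form strain times Hessian. For harmonic functions, the interior gradient estimate can replace that bound. This gives a proof of the Euclidean theorem without Korn's inequality or a Whitney covering.

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz domain. Put $\rho(x)=\operatorname{dist}(x,\partial\Omega)$ and $\sigma(A)=\operatorname{dist}(A,\mathrm{SO}(n))$. Constants now depend on $\Omega$.

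**Theorem 3** (Friesecke–James–Müller). *For every $u\in H^1(\Omega;\mathbb R^n)$ there is $R\in\mathrm{SO}(n)$ with $\|Du-R\|\le C\|\sigma(Du)\|$.*

We use the Piola identity $\operatorname{div}\operatorname{cof}Dv=0$ for Lipschitz $v$, and four standard results:

- **(a)** Lemma 2 holds on $\Omega$ [Bog].
- **(b)** Hardy's inequality $\|X/\rho\|\le C\|DX\|$ holds for $X\in H_0^1(\Omega)$ [N].
- **(c)** The Hardy–Littlewood maximal operator $\mathcal M$ is bounded on $L^2(\mathbb R^n)$ [S, Chapter I].
- **(d)** For $u\in H^1$ and $\lambda>0$ there is a Lipschitz map $v$ with $|Dv|\le C\lambda$ and $\|Du-Dv\|^2\le C\int_{\{|Du|>\lambda\}}|Du|^2$. This is Lipschitz truncation; see [FJM, Proposition A.1].

*Proof.* We first reduce to harmonic functions, as in [FJM]. Take $\lambda=2\sqrt n$ in (d). Since $|A|\le2\sigma(A)$ for $|A|>\lambda$, we get $\|Du-Dv\|\le C\|\sigma(Du)\|$.

Let $h$ be harmonic with $z=v-h\in H^1_0$. The polynomial $A-\operatorname{cof}A$ vanishes on $\mathrm{SO}(n)$, and $Dv$ is bounded. So the Piola identity gives
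$$\|Dz\|^2=\int_\Omega(Dv-\operatorname{cof}Dv):Dz\le C\|\sigma(Dv)\|\,\|Dz\|.$$
As $\sigma$ is 1-Lipschitz, it follows that $\|Du-Dh\|+\|\sigma(Dh)\|\le C\|\sigma(Du)\|$. It therefore suffices to prove the theorem for $h$. Put $\varepsilon=\sigma(Dh)$, extended by zero outside $\Omega$.

Next we write Christoffel's formula with a cutoff. Choose $\chi\in C_c^\infty(\mathbb R^{n\times n})$ equal to $1$ near $\mathrm{SO}(n)$. For a matrix $A$ with columns $A_1,\dots,A_n$, set
$$\Psi_{ijk}(A)=\tfrac12\chi(A)\,(A_i\cdot A_j-\delta_{ij})\,A_k.$$
This function is Lipschitz and vanishes on $\mathrm{SO}(n)$, so $|\Psi(Dh)|\le C\varepsilon$. Define $E_{ij}$ by
$$\partial_i\partial_jh=\partial_i\big[\Psi_{jkk}(Dh)\big]+\partial_j\big[\Psi_{ikk}(Dh)\big]-\partial_k\big[\Psi_{ijk}(Dh)\big]+E_{ij}. \tag{6}$$

By the chain rule, $E=\Theta(Dh)D^2h$, where $\Theta(A)$ is a linear operator on symmetric arrays of vectors $Z_{ij}=Z_{ji}$. It depends smoothly on $A$ and is the identity outside a compact set. At $A\in\mathrm{SO}(n)$, only the derivatives falling on the factor $A_i\cdot A_j-\delta_{ij}$ survive. They combine as in Christoffel's formula to give
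$$(\Theta(A)Z)_{ij}=Z_{ij}-(Z_{ij}\cdot A_k)A_k=0.$$
Hence $|\Theta(A)|\le C\min\{1,\sigma(A)\}$ for all $A$.

The field $Dh$ is harmonic and satisfies $|Dh|\le\sqrt n+\varepsilon$. The interior gradient estimate on the ball $B(x,\rho(x))$ therefore gives $\rho|D^2h|\le C(1+\mathcal M\varepsilon)$. Consequently
$$\rho|E|\le C\min\{1,\varepsilon\}(1+\mathcal M\varepsilon)\le C(\varepsilon+\mathcal M\varepsilon).$$
For $X\in C_c^\infty(\Omega;\mathbb R^n)$, multiply (6) by $X_i$ and integrate by parts. By (b) and (c),
$$\Big|\int_\Omega Dh\operatorname{div}X\Big|\le C\|\varepsilon\|\,\|DX\|+\|\rho E\|\,\|X/\rho\|\le C\|\varepsilon\|\,\|DX\|.$$
By density this holds for all $X\in H^1_0$. It is the analogue of (5), and with (a) we conclude exactly as in Step 3. ∎

**Corollary 4** ([KM], [LN]). *Estimate (1) holds for every $f\in H^1(M;\mathbb S^d)$, without the factor $\Lambda^2$.*

*Proof.* This is the known cone and patching argument. Cover the interior of $M$ by finitely many small open coordinate balls and half-balls $U_\alpha$, each mapped injectively by $\iota$ onto a Lipschitz domain of $\mathbb S^d$. On the Lipschitz domain $\{r\iota(x):1<r<2,\ x\in U_\alpha\}$, define $u(r\iota(x))=rf(x)$. Then $Du(r\iota(x))=F(x)$.

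Theorem 3 and the first inequality in (3) give rotations $R_\alpha$ with $\|F-R_\alpha\|_{L^2(U_\alpha)}\le C\|e\|$. If $U_\alpha\cap U_\beta\neq\emptyset$, integrating over the overlap gives $|R_\alpha-R_\beta|\le C\|e\|$. Since $M$ is connected, $\|F-R_1\|\le C\|e\|$. Now apply (2). ∎
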